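\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathscr C}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Optimal Asymptotic Log-Harnack Inequality for Stochastic Systems of Infinite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-degenerate SDEs whose memory fades at exponential rate $r$, the asymptotic log-Harnack inequality is proved with a remainder of the optimal order $\e^{-rt}$, and with no upper bound on the diffusion coefficient. This order is attained by all drifts and diffusion coefficients with given moduli of continuity $\gamma$ and $\omega$ if and only if $\int_0^1\{\gamma(s)^2s^{-1}+\omega(s)^4s^{-3}\}\dd s<\infty$. For $\beta$-H\"older diffusion coefficients this means $\beta>1/2$, while weak uniqueness holds throughout the class if and only if $\beta\ge1/2$. The optimal order is also obtained for neutral SDEs, semi-linear SPDEs and stochastic Hamiltonian systems with Lipschitz coefficients.
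\end{abstract}

\section{Introduction}

Wang's dimension-free Harnack inequality \cite{W97} and its logarithmic version \cite{W10} compare the transition probabilities of a Markov semigroup at two starting points. They are usually proved through coupling by change of measures \cite{ATW,W11,Wbook}, and they force the strong Feller property. For systems lacking this property, Xu \cite{Xu} added to the log-Harnack inequality a gradient term which disappears in the long run. The resulting asymptotic log-Harnack inequality still gives the asymptotically strong Feller property of Hairer and Mattingly \cite{HM}.

Equations of infinite memory are of this kind, because the segment $X_t=X(t+\cdot)$ contains the whole initial datum. Let the past be measured by $\|\xi\|_r=\sup_{\theta\le0}\e^{r\theta}|\xi(\theta)|$, and consider
\begin{equation}\label{sde}
\dd X(t)=b(X_t)\dd t+\sigma(X_t)\dd W(t),\qquad X_0=\xi .
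\end{equation}
Suppose that $b$ is one-sided Lipschitz, $\sigma$ is Lipschitz, and both $\sigma$ and $\sigma^{-1}$ are bounded. Bao, Wang and Yuan \cite[Theorem 3.1]{BWY} proved that for each $r_0<r$ there is $c>0$ such that the segment semigroup satisfies
\begin{equation}\label{old}
P_t\log f(\eta)\le\log P_tf(\xi)+c\|\xi-\eta\|_r^2+c\,\e^{-r_0t}\|\xi-\eta\|_r\|\nabla\log f\|_\infty .
\end{equation}
They also treated neutral SDEs, semi-linear SPDEs and, when a parameter $\lambda$ is large, Hamiltonian systems. A class of non-Lipschitz equations with strong solutions was studied in \cite{WWYZ}. Distribution dependence was added by Wang, Yuan and Zhao \cite{WYZ}, and a Dini drift depending on the present state by Zhao \cite{Z}. In \cite{WYZ,Z} the inequality again has $r_0<r$ and requires a bounded Lipschitz $\sigma$. In another direction, Kulik and Scheutzow \cite{KS} obtained weak uniqueness and ergodic rates for finite delay and $\beta$-H\"older $\sigma$ with $\beta>1/2$; see \cite{LYL} for infinite delay.

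In this paper we determine the best remainder in \eqref{old}, and the exact regularity under which it is available. Let $\gamma$ be a one-sided modulus of continuity of $b$, let $\omega$ be a modulus of continuity of $\sigma$, and let $\sigma^{-1}$ be bounded. We show that if
\begin{equation}\label{dini}
\int_0^1\Big(\frac{\gamma(s)^2}{s}+\frac{\omega(s)^4}{s^3}\Big)\dd s<\infty,
\end{equation}
then the asymptotic log-Harnack inequality holds with $(1+\vv)\e^{-rt}$ in place of $c\,\e^{-r_0t}$, for every $\vv>0$ (Theorem \ref{main}). The factor can never be smaller than $\e^{-rt}$, the choice $\vv=0$ is false in general, and \eqref{dini} is necessary for the order $\e^{-rt}$ (Theorem \ref{sharp}). We also show that the uniqueness theorem of \cite{KS} extends to $\beta=1/2$ and fails for every $\beta<1/2$ (Theorem \ref{weak}). So for $\beta>1/2$ the optimal order holds, for $\beta=1/2$ the semigroup exists but this order may fail, and for $\beta<1/2$ the equation may fail to define a semigroup. We do not decide whether some slower remainder is always available at $\beta=1/2$.

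The couplings in \cite{HMS,BWY,KS} use a control which is linear in the difference of the two processes. We use one which blows up at the boundary of a shrinking ball, like the drift of a Bessel process. The difference then stays in the ball, so the memory terms obey deterministic bounds and no maximal inequality is needed. If the ball has radius $s$, the entropy spent per unit time is of order $s^2+\gamma(s)^2+\omega(s)^4/s^2$, which explains \eqref{dini}.

Section 2 presents this construction in a general framework. Sections 3 and 4 contain the main result and its optimality. Sections 5--7 treat the three other models of \cite{BWY}, with unbounded $\sigma$ and arbitrary $\lambda$. Weak uniqueness is studied in the Appendix.

\section{Coupling with a barrier}

Let $(E,\|\cdot\|)$ be a separable Banach space. We write $\B_b(E)$ for the bounded measurable functions, $\B_b^+(E)$ for the strictly positive ones, and $\|\nabla f\|_\infty$ for the Lipschitz constant of $f$. An asymptotic log-Harnack inequality for a Markov semigroup $P_t$ on $E$ reads
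\begin{equation}\label{alh}
P_t\log f(y)\le\log P_tf(x)+\Phi(x,y)+\Psi_t(x,y)\|\nabla\log f\|_\infty,\qquad t>0,
\end{equation}
for $f\in\B_b^+(E)$ with $\|\nabla\log f\|_\infty<\infty$, where $\Phi<\infty$ and $\Psi_t\downarrow0$ as $t\uparrow\infty$. We shall prove a stronger inequality, which is a dual form of the shifted divergence bounds used in \cite{FMTT,AC}.

\begin{defn}
A pair $(\mu,\nu)$ of probability measures on $E$ satisfies the \emph{shifted log-Harnack inequality} with cost $H$ and shift $\Delta$ if
\begin{equation}\label{slh}
\nu(\bar g)\le\log\mu(\e^g)+H
\end{equation}
for all $g,\bar g\in\B_b(E)$ such that $\bar g(y)\le g(x)$ whenever $\|x-y\|\le\Delta$.
\end{defn}

Taking $g=(\log f)\vee(-k)$ and $\bar g=g-\Delta\|\nabla\log f\|_\infty$, and letting $k\to\infty$, we get
\begin{equation}\label{slh2}
\nu(\log f)\le\log\mu(f)+H+\Delta\|\nabla\log f\|_\infty .
\end{equation}

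Let $\HH$ be a real separable Hilbert space. Fix $T,\delta_0>0$, $\kappa\ge0$, $q_0\in[0,1)$ and continuous nondecreasing functions $\gamma,\omega:\R_+\to\R_+$. Set
\begin{equation}\label{phi}
\delta(t)=\delta_0\e^{-\kappa t},\quad \phi(s)=2\kappa s+2\gamma(s)+\frac{3\omega(s)^2}{s},\quad \ell(t)=\frac{\phi(\delta(t))}{\delta(t)} .
\end{equation}
For $n\ge2$, choose a compactly supported Lipschitz function $\chi_n$ on $\R_+$ with $\chi_n(q)=1/(1-q)$ for $q\le1-1/n$. Our control is
$$u_n(t,v)=-\ell(t)\,\chi_n\big(|v|^2/\delta(t)^2\big)\,v,\qquad t\in[0,T],\ v\in\HH .$$
It is bounded and continuous, and Lipschitz in $v$ uniformly in $t$.

\begin{thm}\label{crit}
Let $\mu,\nu$ be probability measures on $E$, and let $K,\Delta>0$. Suppose that for every large $n$ there is a filtered probability space $(\Omega,\F,(\F_t),\Q)$ carrying a (cylindrical) Brownian motion $W$ on $\HH$, a continuous adapted process $V$ in $\HH$ with $|V(0)|^2\le q_0\delta_0^2$, a progressively measurable $h$ with $|h(t)|\le K|u_n(t,V(t))|$, and $\F_T$-measurable random variables $U,\bar U$ in $E$. Put
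\begin{align*}
\tau_n&=\inf\{t\ge0:|V(t)|^2\ge(1-1/n)\delta(t)^2\},\\
R(t)&=\exp\Big(-\int_0^t\la h,\dd W\ra-\frac12\int_0^t|h|^2\dd s\Big),
\end{align*}
and assume the following.
\begin{enumerate}
\item[(i)] $U$ has law $\mu$ under $R(T)\Q$, and $\bar U$ has law $\nu$ under $\Q$.
\item[(ii)] $\|U-\bar U\|\le\Delta$ on $\{\tau_n>T\}$.
\item[(iii)] $|V|^2$ is a $\Q$-semimartingale with martingale part $M$, and on $[0,T\wedge\tau_n]$,
\begin{align*}
\dd|V|^2&\le\big\{2\delta\gamma(\delta)+\omega(\delta)^2+2\la V,u_n(t,V)\ra\big\}\dd t+\dd M,\\
\dd\la M\ra&\le4|V|^2\omega(\delta)^2\dd t .
\end{align*}
\end{enumerate}
Then $(\mu,\nu)$ satisfies \eqref{slh} with shift $\Delta$ and cost
\begin{equation}\label{cost}
H=\frac{K^2}2\Big\{\delta_0\phi(\delta_0)\log\frac1{1-q_0}+\int_0^T\phi(\delta(t))^2\dd t\Big\}.
\end{equation}
\end{thm}

\begin{proof}
Expectations are taken under $\Q$, and $n$ is so large that $q_0<1-1/n$.

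{\bf(a)} On $[0,T\wedge\tau_n]$ put $q=|V|^2/\delta^2$ and $F=-\log(1-q)\ge0$. Write $\ell=\ell_1+\ell_2$, where
$$\ell_1=2\kappa+\frac{2\gamma(\delta)}\delta+\frac{\omega(\delta)^2}{\delta^2},\qquad \ell_2=\frac{2\omega(\delta)^2}{\delta^2}.$$
By (iii) and $q\le1$,
$$\dd q\le\Big(\ell_1-\frac{2\ell q}{1-q}\Big)\dd t+\delta^{-2}\dd M,\qquad \dd\la q\ra\le2\ell_2q\,\dd t .$$
Since $\frac1{1-q}\le1+\frac q{(1-q)^2}$, It\^o's formula gives
\begin{equation}\label{dF}
\dd F\le\Big(\frac{\ell_1}{1-q}+\frac{(\ell_2-2\ell)q}{(1-q)^2}\Big)\dd t+\dd\tilde M\le\Big(\ell-\frac{\ell q}{(1-q)^2}\Big)\dd t+\dd\tilde M,
\end{equation}
where $\tilde M$ is a martingale with bounded bracket. As $F(\tau_n)=\log n$ on $\{\tau_n\le T\}$, we obtain
\begin{equation}\label{exit}
\Q(\tau_n\le T)\le\frac1{\log n}\Big(\log\frac1{1-q_0}+\int_0^T\ell(t)\dd t\Big)\to0,\qquad n\to\infty .
\end{equation}
Next, $w:=\ell\delta^2=2\kappa\delta^2+2\delta\gamma(\delta)+3\omega(\delta)^2$ is continuous and nonincreasing in $t$. Moreover, $w\ell=\phi(\delta)^2$ and $w\ell q/(1-q)^2=|u_n(t,V)|^2$. Since $F\ge0$, \eqref{dF} implies
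$$\dd(wF)\le\big\{\phi(\delta)^2-|u_n(t,V)|^2\big\}\dd t+w\,\dd\tilde M .$$
Taking expectations and using $w(0)=\delta_0\phi(\delta_0)$, we find
\begin{equation}\label{ent}
-\E\log R(T\wedge\tau_n)=\frac12\E\int_0^{T\wedge\tau_n}|h|^2\dd t\le H .
\end{equation}

{\bf(b)} Let $g,\bar g$ be as in \eqref{slh}, and let $m\ge\|\bar g\|_\infty$. Define $G=g(U)$ on $\{\tau_n>T\}$ and $G=-m$ elsewhere. By (i) and (ii), $\E G\ge\nu(\bar g)-2m\Q(\tau_n\le T)$. As $h$ is bounded, $R$ is a martingale, and (i) and Jensen's inequality give
$$\E G+\E\log R(T\wedge\tau_n)\le\log\E\big[R(T\wedge\tau_n)\e^G\big]\le\log\big(\mu(\e^g)+\e^{-m}\big).$$
Now use \eqref{ent} and \eqref{exit}, letting first $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{rem}\label{lin}
If $\kappa>0$ and $\gamma,\omega$ are linear, then $\phi(s)=Ls$ for a constant $L$, and for all $T$,
$$H\le\frac{K^2\delta_0^2}2\Big\{L\log\frac1{1-q_0}+\frac{L^2}{2\kappa}\Big\}.$$
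\end{rem}

\section{Non-degenerate SDEs of infinite memory}

For $r>0$, let
$$\C_r=\Big\{\xi\in C((-\infty,0];\R^d):\ \lim_{\theta\to-\infty}\e^{r\theta}\xi(\theta)\text{ exists in }\R^d\Big\}$$
with the norm $\|\cdot\|_r$. We require the limit, as in \cite{WYM}, so that $\C_r$ is separable and segment processes are continuous. For every continuous path $Z$ with $Z_0\in\C_r$,
\begin{equation}\label{seg}
\e^{rt}\|Z_t\|_r=\|Z_0\|_r\vee\sup_{0\le s\le t}\e^{rs}|Z(s)| .
\end{equation}
In \cite{BWY} only $\|\xi\|_r<\infty$ is required. The coupling estimate below rests on \eqref{seg}, which is true in that space too.

By a \emph{modulus} we mean a continuous, nondecreasing, subadditive function $\R_+\to\R_+$ vanishing at $0$. It grows at most linearly. Consider \eqref{sde}, where $W$ is a $d$-dimensional Brownian motion, $b:\C_r\to\R^d$ and $\sigma:\C_r\to\R^d\otimes\R^d$. Given moduli $\gamma$ and $\omega$, we assume:
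\begin{enumerate}
\item[\bf(H1)] $b$ is continuous and bounded on bounded sets, and
$$\la\xi(0)-\eta(0),b(\xi)-b(\eta)\ra\le\|\xi-\eta\|_r\,\gamma(\|\xi-\eta\|_r),\qquad\xi,\eta\in\C_r;$$
\item[\bf(H2)] $\|\sigma(\xi)-\sigma(\eta)\|_{HS}\le\omega(\|\xi-\eta\|_r)$ for $\xi,\eta\in\C_r$;
\item[\bf(H3)] $\sigma$ is invertible and $\|\sigma^{-1}\|_\infty:=\sup_\xi\|\sigma(\xi)^{-1}\|<\infty$.
\end{enumerate}
Condition \eqref{dini} forces $\omega(s)=o(\sqrt s)$ as $s\to0$, since $\int_s^{2s}\omega(u)^4u^{-3}\dd u\ge\frac38\omega(s)^4s^{-2}$. So, by Theorem \ref{weak}, \eqref{sde} has a unique weak solution $X^\xi$, and $P_tf(\xi)=\E f(X_t^\xi)$ is a Markov semigroup. We write $P_t(\xi,\cdot)$ for the law of $X_t^\xi$.

Let $\phi$ be given by \eqref{phi} with $\kappa=r$. For $\vv,\rho>0$ and $\rho_\vv=(1+\vv)\rho$, define
$$\Phi_\vv(\rho)=\frac{\|\sigma^{-1}\|_\infty^2}2\Big\{\rho_\vv\phi(\rho_\vv)\log\Big(1+\frac1\vv\Big)+\frac1r\int_0^{\rho_\vv}\frac{\phi(s)^2}s\dd s\Big\}.$$
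Under \eqref{dini} this is finite and tends to $\Phi_\vv(0):=0$ as $\rho\to0$.

\begin{thm}\label{main}
Assume {\bf(H1)}--{\bf(H3)} and \eqref{dini}. Let $\vv,t>0$, $\xi,\eta\in\C_r$ and $\rho=\|\xi-\eta\|_r$. Then $(P_t(\xi,\cdot),P_t(\eta,\cdot))$ satisfies \eqref{slh} with cost $\Phi_\vv(\rho)$ and shift $(1+\vv)\e^{-rt}\rho$. In particular,
\begin{equation}\label{new}
P_t\log f(\eta)\le\log P_tf(\xi)+\Phi_\vv(\rho)+(1+\vv)\e^{-rt}\rho\,\|\nabla\log f\|_\infty
\end{equation}
for all $f\in\B_b^+(\C_r)$ with $\|\nabla\log f\|_\infty<\infty$.
\end{thm}

The Lipschitz conditions of \cite{BWY} correspond to $\gamma(s)=K_1s/2$ and $\omega(s)=\sqrt{K_2}\,s$. In this case $\Phi_\vv(\rho)=c_\vv\rho^2$, where
\begin{equation}\label{ceps}
c_\vv=\frac{(1+\vv)^2\|\sigma^{-1}\|_\infty^2}2\Big\{L\log\Big(1+\frac1\vv\Big)+\frac{L^2}{2r}\Big\},\quad L=2r+K_1+3K_2 .
\end{equation}
Hence \eqref{old} holds with $r_0=r$, even for unbounded $\sigma$. If $\gamma(s)=c(s^\alpha+s)$ and $\omega(s)=c(s^\beta+s)$ with $\alpha\in(0,1]$ and $\beta\in(\frac12,1]$, then $\Phi_1(\rho)\le c'(\rho^{2\alpha}+\rho^{4\beta-2}+\rho^2)$. Dini drifts are also covered, although our cost for them is not quadratic in $\rho$, as it is in \cite{Z}.

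\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho>0$, the case $\rho=0$ being Jensen's inequality, and fix $T>0$. We apply Theorem \ref{crit} with
$$\kappa=r,\qquad\delta_0=(1+\vv)\rho,\qquad q_0=(1+\vv)^{-2},\qquad K=\|\sigma^{-1}\|_\infty .$$
Consider on $[0,T]$ the system
\begin{equation}\label{cpl}
\begin{aligned}
\dd X(t)&=\{b(X_t)+u_n(t,X(t)-Y(t))\}\dd t+\sigma(X_t)\dd W(t),&X_0&=\xi,\\
\dd Y(t)&=b(Y_t)\dd t+\sigma(Y_t)\dd W(t),&Y_0&=\eta .
\end{aligned}
\end{equation}
Its coefficients are continuous, bounded on bounded sets, and satisfy the growth condition \eqref{growth} below. So it has a weak solution under some probability $\Q$. Set
$$V=X-Y,\qquad h(t)=\sigma(X_t)^{-1}u_n(t,V(t)),\qquad U=X_T,\qquad\bar U=Y_T .$$
By Girsanov's theorem, $W+\int_0^\cdot h\,\dd s$ is a Brownian motion under $R(T)\Q$, and $X$ solves \eqref{sde} driven by it. Weak uniqueness gives (i) with $\mu=P_T(\xi,\cdot)$ and $\nu=P_T(\eta,\cdot)$.

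For $s\le T\wedge\tau_n$ we have $\e^{rs}|V(s)|\le\delta_0$. Since $\rho\le\delta_0$, \eqref{seg} yields
$$\|X_t-Y_t\|_r\le\delta(t),\qquad t\le T\wedge\tau_n .$$
This gives (ii) with $\Delta=\delta(T)$. Together with It\^o's formula, {\bf(H1)} and {\bf(H2)}, it also gives (iii). Finally,
$$\frac1{1-q_0}\le1+\frac1\vv,\qquad\int_0^\infty\phi(\delta(t))^2\dd t=\frac1r\int_0^{\delta_0}\frac{\phi(s)^2}s\dd s,$$
so the cost \eqref{cost} is at most $\Phi_\vv(\rho)$. Inequality \eqref{new} follows from \eqref{slh2}.
\end{proof}

\begin{cor}
In the situation of Theorem \ref{main}, the following assertions hold.
\begin{enumerate}
\item[\bf(1)] {\bf(Regularity)} For bounded Lipschitz $f$,
$$|P_tf(\xi)-P_tf(\eta)|\le\sqrt{2\Phi_\vv(\rho)}\,\|f\|_\infty+(1+\vv)\e^{-rt}\rho\,\|\nabla f\|_\infty .$$
The semigroup is Feller and asymptotically strong Feller, and it has at most one invariant probability measure.
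\item[\bf(2)] {\bf(Gradient estimate)} In the Lipschitz case \eqref{ceps}, the local slope of $P_tf$ satisfies
$$|\nabla P_tf|\le\sqrt{2c_\vv}\sqrt{P_tf^2-(P_tf)^2}+(1+\vv)\e^{-rt}\|\nabla f\|_\infty .$$
\item[\bf(3)] {\bf(Quantitative irreducibility)} Let $P_t(\eta,A)>0$, and let $A'$ be the set of points at distance at most $(1+\vv)\e^{-rt}\rho$ from $A$. Then
$$P_t(\xi,A')\ge\exp\Big(-\frac{\Phi_\vv(\rho)+\log2}{P_t(\eta,A)}\Big).$$
\end{enumerate}
\end{cor}

\begin{proof}
Apply \eqref{new} to $\e^{\pm mf}$, use Hoeffding's bound $\log P_t\e^{\pm mf}\le\pm mP_tf+m^2\|f\|_\infty^2/2$, and optimize in $m>0$. This proves the inequality in {\bf(1)}, and hence the Feller property. The asymptotically strong Feller property follows by taking the times $t_k=k$ and the metrics $1\wedge(k\|\xi-\eta\|_r)$. Uniqueness of the invariant probability measure and {\bf(2)} follow from \eqref{new} by \cite[Theorem 2.1]{BWY}.

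For {\bf(3)}, take $\bar g=m1_A$ and $g=m1_{A'}$ in \eqref{slh}. With $p=P_t(\xi,A')$, this gives $mP_t(\eta,A)\le\log(1+\e^mp)+\Phi_\vv(\rho)$ for all $m\ge0$. So $p>0$, and we choose $m=-\log p$.
\end{proof}

\section{Optimality}

\begin{thm}\label{sharp}
\begin{enumerate}
\item[\bf(1)] If the semigroup of \eqref{sde} satisfies \eqref{alh}, then $\Psi_t(\xi,\eta)\ge\e^{-rt}\|\xi-\eta\|_r$.
\item[\bf(2)] Let $d=1$ and $b=0$. There are a bounded Lipschitz $\sigma\ge1$ and $\xi,\eta\in\C_r$ for which \eqref{alh} with $\Psi_t(\xi,\eta)=\e^{-rt}\|\xi-\eta\|_r$ fails at every $t>0$, whatever the finite value of $\Phi(\xi,\eta)$.
\item[\bf(3)] Let $d=1$, and let $\gamma,\omega$ be moduli violating \eqref{dini}. There are bounded $b,\sigma$ satisfying {\bf(H1)}--{\bf(H3)}, for which \eqref{sde} is strongly well posed, and $\xi,\eta\in\C_r$, such that \eqref{alh} does not hold with any finite $\Phi(\xi,\eta)$ and any $\Psi_t(\xi,\eta)\le C\e^{-rt}$, $C>0$.
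\end{enumerate}
\end{thm}

\begin{proof}
{\bf(1)} Let $\rho=\|\xi-\eta\|_r$ and
$$g(\zeta)=\rho\wedge\sup_{\theta\le-t}\e^{r\theta}|\zeta(\theta)-\xi(\theta+t)| .$$
Then $\|\nabla g\|_\infty\le1$, $g(X_t^\xi)=0$ and $g(X_t^\eta)=\e^{-rt}\rho$. For $f=\e^{mg}$, \eqref{alh} gives $m\e^{-rt}\rho\le\Phi+m\Psi_t$. Let $m\to\infty$.

The examples for {\bf(2)} and {\bf(3)} share one construction. The functional
$$N(\zeta)=1\wedge\lim_{\theta\to-\infty}\e^{r\theta}|\zeta(\theta)|$$
is $1$-Lipschitz on $\C_r$, and $N(X_t)$ depends only on $t$ and $X_0$. We take $b=b_0(N)$ and $\sigma=1+\sigma_0(N)$, where $b_0,\sigma_0$ are moduli. They are also moduli of continuity of $b$ and $\sigma$, and \eqref{sde} is solved by direct integration. For $\xi=0$ and $\eta(\theta)=\e^{-r\theta}$ we have $\|\xi-\eta\|_r=1$, and the two solutions are $W$ and
$$Y(s)=1+\int_0^sb_0(\e^{-ru})\dd u+\int_0^s\big(1+\sigma_0(\e^{-ru})\big)\dd W(u).$$
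For $G:C([0,T])\to\R$, let $[G]$ be its Lipschitz constant for the norm $\sup_{s\le T}\e^{rs}|x(s)|$. The function $\zeta\mapsto G(\zeta(\cdot-T))$ on $\C_r$ has Lipschitz constant at most $\e^{rT}[G]$. So \eqref{alh} at time $T$, with $\Psi_T\le C\e^{-rT}$, implies
\begin{equation}\label{test}
\E G(Y)\le\log\E\e^{G(W)}+\Phi+C[G]
\end{equation}
for bounded Lipschitz $G$. By truncation and dominated convergence, this extends to all Lipschitz $G$.

{\bf(2)} Take $b_0=0$ and $\sigma_0(s)=s$, and suppose \eqref{test} holds with $C=1$. For $0<s_0<T\wedge\e^{-2}$ and $m,k>0$, put
$$S(x)=\sup_{0<s\le s_0}\Big\{x(s)-\frac32\sqrt{2s\log\log(1/s)}\Big\},\qquad G(x)=(mx(0)+k)\wedge mS(x).$$
Then $[G]\le m$, $G(W)\le k1_{\{S(W)>0\}}$ and $G(Y)=m+k\wedge m(S(Y)-1)$. Thus
$$\E\big[k\wedge m(S(Y)-1)\big]\le\log\big(1+\e^k\PP(S(W)>0)\big)+\Phi .$$
The volatility of $Y$ at time $0$ is $2$. By the law of the iterated logarithm, $S(Y)>1$ a.s., while $\PP(S(W)>0)\to0$ as $s_0\to0$. Letting $m\to\infty$ and then $s_0\to0$, we get $k\le\Phi$ for every $k$, which is absurd.

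{\bf(3)} Suppose \eqref{test} holds for all $T$, for the coefficients chosen below.

First let $\int_0^1\gamma(s)^2s^{-1}\dd s=\infty$. Take $b_0=\gamma$ and $\sigma_0=0$, and let $G(x)=\int_0^T\gamma(\e^{-rs})\dd x(s)$, defined through integration by parts. By monotonicity, $[G]\le2\gamma(1)$. With $I_T=\int_0^T\gamma(\e^{-rs})^2\dd s$, we have $\E G(Y)=I_T$ and $\log\E\e^{G(W)}=I_T/2$. Hence $I_T/2\le\Phi+2C\gamma(1)$, contradicting $I_T\to\infty$.

Next let $\int_0^1\omega(s)^4s^{-3}\dd s=\infty$. Take $b_0=0$ and $\sigma_0=\omega$. For integers $k\ge0$, set
$$w_k=\omega(\e^{-r(k+1)})\wedge\e^{-rk/2},\qquad n_k=\Big\lfloor\frac{w_k^2\e^{2rk}}{64C^2}\Big\rfloor .$$
Since $\omega$ is monotone, $\sum_k\omega(\e^{-r(k+1)})^4\e^{2rk}=\infty$. Therefore $\sum_kw_k^4\e^{2rk}=\infty$. As $\sum_kw_k^2<\infty$, it follows that
\begin{equation}\label{div}
\sum_kw_k^2n_k=\infty .
\end{equation}
Define $Q_k=0$ if $n_k=0$, and otherwise
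$$Q_k(x)=\Big(n_k\sum_{j=1}^{n_k}\Big|x\Big(k+\frac j{n_k}\Big)-x\Big(k+\frac{j-1}{n_k}\Big)\Big|^2\Big)^{1/2}.$$
Then $[Q_k]\le2n_k\e^{-rk}\le w_k\sqrt{n_k}/(4C)$. The variables $Q_k(W)$ are independent, and $Q_k(W)$ is the norm of a standard Gaussian vector in $\R^{n_k}$. So $\E Q_k(W)\ge\sqrt{2n_k/\pi}\ge\frac34\sqrt{n_k}$, and Gaussian concentration \cite{L} gives
$$\log\E\e^{\lambda Q_k(W)}\le\lambda\E Q_k(W)+\lambda^2/2,\qquad\lambda\ge0 .$$
On $[k,k+1]$ the volatility of $Y$ is deterministic and at least $1+w_k$, whence $\E Q_k(Y)\ge(1+w_k)\E Q_k(W)$. For an integer $T$, apply \eqref{test} to $G=\sum_{k<T}\lambda_kQ_k$ with $\lambda_k=w_k\sqrt{n_k}/2$. We obtain
$$\Phi\ge\sum_{k<T}\Big(\frac34\lambda_kw_k\sqrt{n_k}-\frac{\lambda_k^2}2-\frac14\lambda_kw_k\sqrt{n_k}\Big)=\frac18\sum_{k<T}w_k^2n_k ,$$
which contradicts \eqref{div}.
\end{proof}

The argument for {\bf(1)} applies equally to the three models below. For these models we use the strong well-posedness established in \cite{BWY}. It does not rely on an upper bound for $\sigma$, and it is unaffected by an additional bounded adapted drift which is Lipschitz in the segment.

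\section{Neutral SDEs of infinite memory}

Consider
\begin{equation}\label{neu}
\dd\{X(t)-G(X_t)\}=b(X_t)\dd t+\sigma(X_t)\dd W(t),\qquad X_0=\xi\in\C_r,
\end{equation}
where $G:\C_r\to\R^d$. We assume:
\begin{enumerate}
\item[\bf(A1)] $|G(\xi)-G(\eta)|\le\alpha\|\xi-\eta\|_r$ for some $\alpha\in(0,1)$;
\item[\bf(A2)] $b$ is continuous and bounded on bounded sets, and for some $L_0>0$,
\begin{align*}
\la\xi(0)-\eta(0)-G(\xi)+G(\eta),b(\xi)-b(\eta)\ra&\le L_0\|\xi-\eta\|_r^2,\\
\|\sigma(\xi)-\sigma(\eta)\|_{HS}&\le L_0\|\xi-\eta\|_r .
\end{align*}
\end{enumerate}

\begin{thm}
Assume {\bf(A1)}, {\bf(A2)} and {\bf(H3)}. Then the semigroup of \eqref{neu} satisfies \eqref{old} with $r_0=r$.
\end{thm}

\begin{proof}
Let $\rho=\|\xi-\eta\|_r>0$, $\kappa=r$, $\delta_0=4\rho$ and $q_0=1/4$. Let $Y$ solve \eqref{neu} from $\eta$. Let $X$ solve it from $\xi$, with the same noise and the extra drift $u_n(t,V(t))$, where
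$$Z=X-Y,\qquad V(t)=Z(t)-G(X_t)+G(Y_t).$$
Then $|V(0)|\le2\rho$. As in Section 3, condition (i) of Theorem \ref{crit} holds with $h=\sigma(X_t)^{-1}u_n(t,V)$.

By \eqref{seg}, $m(t)=\e^{rt}\|Z_t\|_r$ is nondecreasing. For $s\le t\le T\wedge\tau_n$, {\bf(A1)} gives $\e^{rs}|Z(s)|\le\delta_0+\alpha m(t)$. Hence $m(t)\le\delta_0+\alpha m(t)$, that is, $\|Z_t\|_r\le\delta(t)/(1-\alpha)$. So (ii) holds with $\Delta=\delta(T)/(1-\alpha)$. By It\^o's formula and {\bf(A2)}, (iii) holds with $\gamma(s)=L_0s/(1-\alpha)^2$ and $\omega(s)=L_0s/(1-\alpha)$. We conclude by Remark \ref{lin} and \eqref{slh2}.
\end{proof}

\section{Semi-linear SPDEs of infinite memory}

Now let $\C_r$ consist of $\HH$-valued paths, and let $W$ be a cylindrical Brownian motion on $\HH$. Consider mild solutions of
\begin{equation}\label{spde}
\dd X(t)=\{AX(t)+b(X_t)\}\dd t+\sigma(X_t)\dd W(t),\qquad X_0=\xi\in\C_r,
\end{equation}
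where $b$ takes values in $\HH$ and $\sigma$ in the bounded operators on $\HH$. We assume:
\begin{enumerate}
\item[\bf(B1)] $-A$ is self-adjoint with discrete spectrum $0<\lambda_1\le\lambda_2\le\cdots$, and $\sum_i\lambda_i^{-\alpha}<\infty$ for some $\alpha\in(0,1)$;
\item[\bf(B2)] $|b(\xi)-b(\eta)|+\|\sigma(\xi)-\sigma(\eta)\|_{HS}\le L_0\|\xi-\eta\|_r$ for some $L_0>0$.
\end{enumerate}
No upper bound on $\sigma$ is needed for well-posedness. Indeed, the stochastic convolution of $\sigma(0)$ is continuous by {\bf(B1)}, and $\sigma-\sigma(0)$ is Lipschitz in the Hilbert--Schmidt norm, so the usual fixed point argument applies \cite{DZ}.

\begin{thm}
Assume {\bf(B1)}, {\bf(B2)} and {\bf(H3)}. Then the conclusions of Theorem \ref{main} hold for \eqref{spde}, with $\gamma(s)=\omega(s)=L_0s$. In particular, \eqref{old} holds with $r_0=r$.
\end{thm}

\begin{proof}
Add $AX(t)$ and $AY(t)$ to the drifts in \eqref{cpl}. Then $V=X-Y$ is a mild solution of $\dd V=(AV+B)\dd t+\Sigma\,\dd W$, where
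$$B(t)=b(X_t)-b(Y_t)+u_n(t,V(t)),\qquad\Sigma(t)=\sigma(X_t)-\sigma(Y_t).$$
These processes are continuous in $\HH$ and in the Hilbert--Schmidt norm, respectively. Let $\pi_j$ be the projection onto the first $j$ eigenvectors of $-A$. Apply It\^o's formula to $|\pi_jV|^2$ and let $j\to\infty$, using monotone convergence for the term containing $A$. This gives
$$\dd|V|^2=\big\{-2|(-A)^{1/2}V|^2+2\la V,B\ra+\|\Sigma\|_{HS}^2\big\}\dd t+2\la V,\Sigma\,\dd W\ra .$$
The first term is nonpositive, so the proof of Theorem \ref{main} applies unchanged.
\end{proof}

\section{Stochastic Hamiltonian systems of infinite memory}

For $\lambda>0$, consider on $\R^d\times\R^d$ the system
\begin{equation}\label{ham}
\begin{cases}
\dd X(t)=\lambda Y(t)\dd t,\\
\dd Y(t)=b(X_t,Y_t)\dd t+\sigma(X_t,Y_t)\dd W(t).
\end{cases}
\end{equation}
For $\xi=(\xi^1,\xi^2)\in\C_r\times\C_r$, write $\|\xi\|_r^2=\|\xi^1\|_r^2+\|\xi^2\|_r^2$. We assume:
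\begin{enumerate}
\item[\bf(C1)] $b$ is continuous and bounded on bounded sets, and for some $\beta,L_1>0$,
$$\big\la\beta(\xi^1(0)-\eta^1(0))+\xi^2(0)-\eta^2(0),\,b(\xi)-b(\eta)\big\ra\le L_1\|\xi-\eta\|_r^2;$$
\item[\bf(C2)] $\|\sigma(\xi)-\sigma(\eta)\|_{HS}^2\le L_2\|\xi-\eta\|_r^2$ for some $L_2>0$.
\end{enumerate}
In the coordinates $(x,\beta x+y)$ the system is monotone, so it is well posed by \cite[Theorem A.1]{BWY}. In \cite[Theorem 6.1]{BWY}, \eqref{old} is obtained for some $r_0<r$ when $\sigma$ is bounded and $\lambda$ exceeds an explicit threshold. Both restrictions can be removed.

\begin{thm}
Assume {\bf(C1)}, {\bf(C2)} and {\bf(H3)}, and let $\lambda>0$ be arbitrary. Then \eqref{old} holds for every $r_0\in(0,r]$ with $r_0<\lambda\beta$, and $c$ depends only on $r_0,\lambda,\beta,L_1,L_2$ and $\|\sigma^{-1}\|_\infty$. If $b$ is Lipschitz, then \eqref{old} holds with $r_0=r$ for every $\lambda>0$.
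\end{thm}

\begin{proof}
Let $\rho=\|\xi-\eta\|_r>0$, $\kappa=r_0$, $\delta_0=2(1+\beta)\rho$ and $q_0=1/4$. Let $(\bar X,\bar Y)$ solve \eqref{ham} from $\eta$. Let $(X,Y)$ solve it from $\xi$, with the same noise and with $u_n(t,V(t))$ added to $b$, where
$$Z=(Z^1,Z^2)=(X-\bar X,Y-\bar Y),\qquad V=\beta Z^1+Z^2 .$$
Then $|V(0)|\le\delta_0/2$, and (i) of Theorem \ref{crit} holds with $h=\sigma(X_t,Y_t)^{-1}u_n(t,V)$. Since $\dd Z^1=\lambda(V-\beta Z^1)\dd t$, we have
$$|Z^1(t)|\le\e^{-\lambda\beta t}\rho+\frac\lambda{\lambda\beta-r_0}\,\delta(t),\qquad t\le T\wedge\tau_n .$$
Also $|Z^2|\le|V|+\beta|Z^1|$. As $r_0\le r$, the function $\e^{rt}\delta(t)$ is nondecreasing. So \eqref{seg} gives $\|Z_t\|_r\le c_1\delta(t)$ for $t\le T\wedge\tau_n$, where $c_1=c_1(r_0,\lambda,\beta)$. This is (ii) with $\Delta=c_1\delta(T)$. Moreover,
\begin{align*}
\dd V={}&\big\{\lambda\beta Z^2(t)+b(X_t,Y_t)-b(\bar X_t,\bar Y_t)+u_n(t,V)\big\}\dd t\\
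&+\big\{\sigma(X_t,Y_t)-\sigma(\bar X_t,\bar Y_t)\big\}\dd W .
\end{align*}
By {\bf(C1)} and {\bf(C2)}, (iii) holds with $\gamma(s)=(\lambda\beta c_1+L_1c_1^2)s$ and $\omega(s)=c_1\sqrt{L_2}\,s$. Remark \ref{lin} and \eqref{slh2} give the first assertion. A Lipschitz $b$ satisfies {\bf(C1)} for every $\beta$, so in that case we may choose $\beta>r/\lambda$.
\end{proof}

\begin{rem}
With $c$ depending only on these parameters, $r_0$ cannot exceed $\lambda\beta$. Take $d=1$, $\sigma=1$ and $b(\xi)=-m(\beta\xi^1(0)+\xi^2(0))$, which satisfies {\bf(C1)} uniformly in $m>0$. As $m\to\infty$, the solution of this linear system satisfies $X(t)\to\e^{-\lambda\beta t}X(0)$ in probability. Testing \eqref{old} with functions of $X(t)$, as in Theorem \ref{sharp}{\bf(1)}, gives $\e^{-\lambda\beta t}\le c\,\e^{-r_0t}$ for all $t$.
\end{rem}

\appendix
\section{Appendix}

We recall the standard facts on weak existence; see \cite[Chapter IV, \S2]{IW} and \cite[\S4.1]{KS}. Let the coefficients, possibly time-dependent, be continuous and bounded on bounded sets, with
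\begin{equation}\label{growth}
\la\zeta(0),b(\zeta)\ra^++\|\sigma(\zeta)\|_{HS}^2\le c(1+\|\zeta\|_r^2).
\end{equation}
Then a global weak solution exists, and $\sup_{t\le T}|X(t)|$ has moments of all orders. If the coefficients converge uniformly, the laws of solutions from a fixed initial segment are tight, and every limit point solves the limiting equation. Note that {\bf(H1)} and {\bf(H2)} imply \eqref{growth}.

\begin{thm}\label{weak}
\begin{enumerate}
\item[\bf(1)] Assume {\bf(H1)}--{\bf(H3)} and $\liminf_{s\downarrow0}\omega(s)/\sqrt s<\infty$. Then \eqref{sde} has a unique weak solution for every $\xi\in\C_r$, and the segment process is Markov.
\item[\bf(2)] Let $d=1$, $b=0$ and $0<\beta<1/2$. There is a $\beta$-H\"older function $\sigma:\C_r\to[1,2]$, depending only on $\zeta|_{[-1,0]}$, such that \eqref{sde} with $\xi(\theta)=\theta$ has two weak solutions with different laws.
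\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\bf(1)}]
As in \cite{KS}, we compare an arbitrary solution with Lipschitz approximations. At the exponent $1/2$ the cost stays bounded but need not vanish, so an extremality argument is added.

{\bf(a)} Let $b=0$, and fix $T$ and $\xi$. The set $\mathscr S$ of laws of solutions on $E=C([0,T];\R^d)$ is nonempty, convex and weakly compact. Choose $s_k\downarrow0$ with $\omega(s_k)\le c\sqrt{s_k}$, and Lipschitz maps $\sigma_k$ with $\sup_\zeta\|\sigma_k(\zeta)-\sigma(\zeta)\|_{HS}\le\sqrt{s_k}$. Such maps exist because the entries $\inf_{\zeta'}\{\sigma_{ij}(\zeta')+m\|\zeta-\zeta'\|_r\}$ differ from $\sigma_{ij}(\zeta)$ by at most $\sup_s\{\omega(s)-ms\}$, which tends to $0$ as $m\to\infty$. Let $\mu_k$ be the law of the solution with coefficient $\sigma_k$. Passing to a subsequence, $\mu_k\to\mu_*\in\mathscr S$.

We claim that $\mu_*\ll\mu$ for every $\mu\in\mathscr S$. Realize $\mu$ as the law under $\PP$ of a solution $X$ driven by a Brownian motion $B$. In Section 2 take $\kappa=0$, $\delta_0=s_k$, $q_0=0$ and $\gamma=0$, and replace the function $\omega$ there by the constant $(c+1)\sqrt{s_k}$. Then $\phi(\delta_0)=3(c+1)^2$. On the space carrying $X$, solve
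$$\dd Y(t)=\sigma_k(Y_t)\{\dd B(t)-h(t)\dd t\},\quad h(t)=\sigma(X_t)^{-1}u_n(t,X(t)-Y(t)),$$
with $Y_0=\xi$. This equation has adapted, locally Lipschitz coefficients of linear growth. Let $\Q$ be the Girsanov measure under which $W=B-\int_0^\cdot h\,\dd s$ is a Brownian motion. Then $\PP=R(T)\Q$, and with $V=X-Y$,
$$\dd X=u_n(t,V)\dd t+\sigma(X_t)\dd W,\qquad\dd Y=\sigma_k(Y_t)\dd W .$$
Thus $Y$ has law $\mu_k$ under $\Q$. For $t\le T\wedge\tau_n$ we have $\|X_t-Y_t\|_r\le s_k$, so $\|\sigma(X_t)-\sigma_k(Y_t)\|_{HS}\le(c+1)\sqrt{s_k}$. Theorem \ref{crit}, applied to the paths $U=X$ and $\bar U=Y$, gives
$$\mu_k(g)\le\log\mu(\e^g)+H+s_k\|\nabla g\|_\infty,\qquad H=\tfrac92(c+1)^4\|\sigma^{-1}\|_\infty^2T,$$
for bounded Lipschitz $g$. Hence $\mu_*(g)\le\log\mu(\e^g)+H$. If $A$ is closed and $\mu(A)=0$, take $g=m(1-j\,\mathrm{dist}(\cdot,A))^+$ and let $j\to\infty$. This gives $m\mu_*(A)\le H$ for all $m$, so $\mu_*(A)=0$. The claim follows by inner regularity.

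{\bf(b)} The set $\mathscr S$ consists of the laws under which the coordinate process $x$ starts at $\xi(0)$ and the processes $x^i$ and $x^ix^j-\int_0^\cdot(\sigma\sigma^*)_{ij}(x_s)\dd s$ are martingales. Let $\mu$ be an extreme point of $\mathscr S$. By the theorem of Jacod and Yor \cite{JY}, every $\mu$-martingale is a constant plus a stochastic integral with respect to $x$. Apply this to the density process $D$ of $\mu_*$ relative to $\mu$. Since $x$ is a $\mu_*$-martingale, $Dx^i$ is a $\mu$-martingale, so $\la D,x^i\ra=0$ for all $i$. Therefore $\la D\ra=0$ and $D\equiv1$. So $\mu_*$ is the only extreme point, and $\mathscr S=\{\mu_*\}$ by the Krein--Milman theorem.

{\bf(c)} For general $b$, stop a solution when $\|X_t\|_r$ reaches $j$. Up to that time $\sigma^{-1}b$ is bounded, and Girsanov's theorem removes the drift, with a density that is a functional of the stopped path. The driftless equation is well posed for every initial segment, so its stopped solutions are unique in law as well \cite[\S\S6.1, 10.1]{SV}. Hence the law of the stopped solution is determined, and we let $j\to\infty$. The Markov property follows from well-posedness as in \cite[\S6.2]{SV}.
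\end{proof}

\begin{proof}[Proof of {\bf(2)}]
We let $\sigma$ estimate the volatility of the recent past. Fix $a\ge1$ with $\beta(2a+4)<a$. For $k\ge1$, put $L_k=2^{-k}$, $\vv_k=L_k^{a+1}$, $h_k=L_k^{2a+6}$, and
\begin{align*}
S_k(\zeta)&=\Big(\frac1{L_kh_k}\int_{-L_k}^0|\zeta(\theta)-\zeta(\theta-h_k)|^2\dd\theta\Big)^{1/2},\\
D(\zeta)&=\sup_{k\ge1}\sqrt{h_k}\,\big(S_k(\zeta)-1-\vv_k\big)^+ .
\end{align*}
Each $\sqrt{h_k}S_k$ is a seminorm bounded by $2\sup_{[-1,0]}|\zeta|$, so $D$ is Lipschitz. With $\Theta(\zeta)=1\wedge(1+\zeta(-1))^+$, define
$$\sigma(\zeta)=1+\Theta(\zeta)^a\wedge D(\zeta)^\beta .$$
This function is $\beta$-H\"older with values in $[1,2]$.

Let $v_0(t)=1$ and $v_1(t)=1+t^a$. Set $M^i(t)=t$ for $t\le0$ and $M^i(t)=\int_0^tv_i\,\dd W$ for $t\in[0,1]$. Then $M^i_0=\xi$ and $\Theta(M_t^i)=t$. We claim that almost surely
\begin{equation}\label{claim}
\sigma(M_t^i)=v_i(t)\quad\text{for all sufficiently small }t\ge0,\qquad i=0,1 .
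\end{equation}

Fix $i$ and $k$, and write $h=h_k$ and $J(s)=h^{-1}|M^i(s)-M^i(s-h)|^2$. Then $S_k(M_t^i)^2=L_k^{-1}\int_{t-L_k}^tJ(s)\dd s$. The process $J$ is deterministic for $s\le0$, and its variance is bounded by an absolute constant. For each $u\in[0,h)$, the variables $J(u+jh)$, $j\ge0$, are independent. Moreover,
$$\int_0^t(J-\E J)(s)\dd s=\int_0^h\sum_{j\ge0:\,u+jh\le t}(J-\E J)(u+jh)\,\dd u .$$
By Doob's inequality for the inner sum, the supremum over $t\le1$ of the absolute value of the left side has expectation at most $C\sqrt h$. Consequently,
$$\E\sup_{t\in[0,1]}\big|S_k(M_t^i)^2-\E S_k(M_t^i)^2\big|\le\frac{2C\sqrt{h_k}}{L_k}=2CL_k\vv_k .$$
By the Borel--Cantelli lemma, almost surely for all large $k$,
\begin{equation}\label{bc}
\sup_{t\in[0,1]}\big|S_k(M_t^i)^2-\E S_k(M_t^i)^2\big|\le\vv_k .
\end{equation}

Let $i=0$. Then $\E J(s)$ equals $h$ for $s\le0$, $h^{-1}\{s+(h-s)^2\}$ for $0\le s\le h$, and $1$ for $s\ge h$. So $\E J\le1$, and \eqref{bc} gives $S_k(M_t^0)\le1+\vv_k$ for all $t\le1$ and all large $k$. For each of the finitely many other $k$, we have $S_k(M_t^0)\to S_k(\xi)=\sqrt{h_k}<1$ as $t\to0$. Hence $D(M_t^0)=0$ for small $t$, which is \eqref{claim}.

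Let $i=1$. Given a small $t>0$, choose $k$ with $4L_k\le t<8L_k$. For $s\in[t-L_k,t]$ we have $s-h_k\ge L_k$, so $\E J(s)\ge(1+L_k^a)^2$. By \eqref{bc},
$$S_k(M_t^1)^2\ge(1+L_k^a)^2-\vv_k\ge(1+2\vv_k)^2 .$$
Thus $D(M_t^1)\ge\sqrt{h_k}\,\vv_k\ge(t/8)^{2a+4}$. By the choice of $a$, $D(M_t^1)^\beta\ge t^a$ for small $t$. As both sides of \eqref{claim} equal $1$ at $t=0$, the claim is proved.

So $M^i$ solves \eqref{sde} up to the almost surely positive stopping time $1\wedge\inf\{t\ge0:\sigma(M_t^i)\ne v_i(t)\}$. After that time, continue it by a weak solution chosen measurably in its initial segment \cite[\S\S6.1, 12.1]{SV}. We obtain two global weak solutions starting from $\xi$. Almost surely, the quadratic variation of the first equals $t$ for all small $t>0$, while that of the second exceeds $t$. Their laws are therefore mutually singular.
\end{proof}

\end{document}
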